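\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry}
\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\,\de\db}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}_n}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Soliton asymptotics at a contracting cone divisor]{Soliton Asymptotics of the Conical K\"ahler-Ricci Flow at a Contracting Cone Divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

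\begin{abstract}
We determine the singularity that forms when the conical K\"ahler-Ricci flow contracts a cone divisor $\PP^{n-1}$ with normal bundle $\mathcal O(-k)$. In every dimension, and with no symmetry or curvature hypothesis, the flow is asymptotic at a polynomial rate to an explicit shrinking soliton with cone angle along the divisor. The scalar curvature is of Type I, distances converge at the exact rate $\sqrt{T-t}$, and the limit has a conical point whose exponent we compute. On Hirzebruch surfaces this removes the Calabi ansatz from a contraction theorem of Edwards and replaces its upper bounds by sharp asymptotics.
\end{abstract}
\maketitle

\section{Introduction}

The K\"ahler-Ricci flow is expected to carry out the contractions of the minimal model program \cite{SoTi}, and to resemble a shrinking soliton while it does so. The basic examples are the $U(n)$-invariant solitons on $\mathcal O_{\PP^{n-1}}(-k)$, $k<n$, of Feldman-Ilmanen-Knopf \cite{FIK}. Song-Weinkove \cite{SW1,SW2} proved that the flow contracts such divisors in the Gromov-Hausdorff sense. Under Calabi symmetry, the blow-down singularity was analyzed in \cite{Max,So,GS}.

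Several recent results dispense with symmetry. Conlon-Hallgren-Ma \cite{CHM} showed that non-collapsing singularities on surfaces are of Type I. Xu-Zhang \cite{XZ} identified the model for the blow-down of a divisor to a smooth point in higher dimensions, assuming a Type I bound. Jian-Song \cite{JS} obtained Type I estimates and Gromov-Hausdorff convergence at general finite time singularities. Chen-Hallgren-Lavoyer \cite{CHL} derived asymptotics for the potential when a tangent flow is a holomorphically approximated, asymptotically conical soliton. All of these results concern smooth flows.

For the conical flow, whose existence theory is due to Chen-Wang \cite{CW1,CW2} and Shen \cite{Sh1,Sh2}, much less is known. Edwards \cite{Ed} proved that on a Hirzebruch surface, for Calabi invariant initial data in suitable classes, the flow contracts the cone divisor and converges to a space homeomorphic to $\PP^2/\mathbb Z_k$. The proof rests on an upper bound for the metric, and does not identify the singularity.

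The aim of this paper is to identify it, for arbitrary initial metrics and in all dimensions. Bamler's structure theory of Ricci flow limits does not cover cone singularities, so we obtain compactness in another way, from the holomorphic vector fields defined near the divisor.

\begin{defn}
Let $X$ be a compact K\"ahler manifold of dimension $n\ge2$. Let $E=\{\sigma=0\}$ be a divisor with a neighborhood isomorphic to a neighborhood of the zero section of $\mathcal O_{\PP^{n-1}}(-k)$, and let $\pi:X\to Y$ contract $E$ to a point. Near that point $Y$ is $\CC^n/\mathbb Z_k$, with coordinates $z$. For $0<\alpha<1$, a K\"ahler metric $\omega_0$, a Hermitian metric $\eta$ on $\mathcal O_X(E)$ and small $\delta_0>0$, consider the conical K\"ahler-Ricci flow
\begin{equation}\label{flow}
\de_t\omega=-\Ric(\omega)+2\pi(1-\alpha)[E],\qquad \omega(0)=\omega_0+\delta_0\ddbar|\sigma|_\eta^{2\alpha}.
\end{equation}
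We say that it \emph{contracts $E$ at time $T>0$} if
\[
[\omega_0]-2\pi T\big(c_1(X)-(1-\alpha)[E]\big)=\pi^*[\omega_Y]
\]
for a K\"ahler metric $\omega_Y$ on $Y$, that is, one locally induced by embeddings into K\"ahler manifolds. Then $T$ is the maximal existence time, and $k\alpha<n$.
\end{defn}

Let $\gamma$ be the unique positive solution of
\begin{equation}\label{gamma}
\int_{n-k\alpha}^\infty(m-n)\,m^{n-1}e^{-m/\gamma}\,dm=0 .
\end{equation}
In Section 2 we describe a $U(n)$-invariant shrinking soliton flow $\hat\omega(t)$ on $\mathcal O(-k)$. It has cone angle $2\pi\alpha$ along the zero section, and tends to the cone $\ddbar|z|^{2\gamma}$ as $t\to T$. Our main result is the following.

\begin{thm}\label{main}
Suppose that the flow \eqref{flow} contracts $E$ at time $T$. After a linear change of the coordinates $z$, there are $C,\kappa>0$ such that the following hold for $t$ close to $T$.
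\begin{enumerate}[(i)]
\item On a fixed neighborhood of $E$,
\[
|\omega(t)-\hat\omega(t)|_{\hat\omega(t)}\le C\big(T-t+|z|^{2\gamma}\big)^\kappa .
\]
In particular the parabolic rescalings of the flow converge to $\hat\omega$, without passing to a subsequence and uniformly up to $E$.
\item On that neighborhood, $|R|\le C(T-t+|z|^{2\gamma})^{-1}$. For each $\eps>0$ the full curvature obeys the same bound, with a constant $C_\eps$, where $|z|^{2\gamma}\ge\eps(T-t)$.
\item The flow converges smoothly on $X\setminus E$ to a K\"ahler metric $\omega_T$ with
\[
\omega_T=\big(1+O(|z|^{2\gamma\kappa})\big)\ddbar|z|^{2\gamma}.
\]
The metric completion of $\omega_T$ is a metric $d_Y$ on $Y$ inducing its usual topology, and
\[
C^{-1}\sqrt{T-t}\le\sup_{x,y\in X}\big|d_{\omega(t)}(x,y)-d_Y(\pi x,\pi y)\big|\le C\sqrt{T-t}.
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{hirz}
Let $X$ be the Hirzebruch surface of degree $k\geq1$, with negative section $E=D_0$ and infinity section $D_\infty$. Let $\omega_0$ be any K\"ahler metric in the class $2\pi(b[D_\infty]-a[D_0])$, let $\eta$ be any Hermitian metric, and assume $0<\alpha<\min\big(\frac2k-(1+\frac2k)\frac ab,1\big)$. Then Theorem \ref{main} holds with $Y=\PP^2/\mathbb Z_k$, $T=\frac{ak}{2-k\alpha}$ and
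\[
\gamma=\tfrac12\Big(k\alpha-1+\sqrt{1+2k\alpha-k^2\alpha^2}\Big).
\]
\end{cor}

Indeed, the limiting class is a positive multiple of $[D_\infty]$ by \cite[Section 3]{Ed}, and for $n=2$ equation \eqref{gamma} is a quadratic in $\gamma$.

\begin{remark}
With $\omega_0$ and $\eta$ Calabi invariant, \cite[Theorem 1.2(i)]{Ed} gives the Gromov-Hausdorff convergence in Corollary \ref{hirz}. Its proof gives $\omega_T\le C|z|^{k\alpha-2}\omega_{\rm eucl}$, whereas the true order is $|z|^{2\gamma-2}$. Since $2\gamma>k\alpha$, the earlier bound is never sharp. Thus Theorem \ref{main} also improves on \cite{Ed} for symmetric data.
\end{remark}

\begin{remark}
The key estimate is Lemma \ref{key}. It implies that, at most scales, linear vector fields have length of order $\sqrt{T-t}$. Around it we use Perelman's entropy \cite{Per} and heat kernel inequalities as in Hein-Naber \cite{HN} and Bamler \cite{Ba}; heat flows of forms are also used in \cite{JS}. The symmetry of the blow-up limit comes from the argument of Matsushima, as extended to solitons by Tian-Zhu \cite{TZ}. The final iteration follows the scheme of Savin \cite{Sa}, Chiu-Sz\'ekelyhidi \cite{CS} and \cite{CHL}, and Lemma \ref{linear} is a conical counterpart of the linear theory in \cite{CHL}.
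\end{remark}

The paper is arranged as follows. Section 2 describes the soliton, and Section 3 collects estimates along the flow. Sections 4 and 5 bound the linear vector fields at a sequence of scales. In Section 6 we show that the flow approaches the soliton at those scales, and in Section 7 we pass to all scales and prove Theorem \ref{main}. Section 8 lists some further questions.

\section{Calabi invariant solitons}

We write
\[
p=k\alpha,\qquad q=n-p,\qquad s=T-t,\qquad \rho=\log|z|^2,\qquad Z=\textstyle\sum z_a\de_a .
\]
Time slices are labelled by $s$, so the flow runs toward $s=0$. We set $\Delta=g^{a\bar b}\de_a\de_{\bar b}$ and $\Box=\de_t-\Delta$. A function $w$ is \emph{caloric} if $\Box w=0$, and a \emph{subsolution} if $\Box w\le0$. In proofs, the distance $d_s$ is normalized so that real functions with $|\de w|\le1$ are $1$-Lipschitz. Elements $V\in\gl$ are regarded as linear vector fields; they extend across $E$ and are tangent to it. Potentials are always taken to be $\mathbb Z_k$-invariant.

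On $\CC^n\setminus\{0\}$ the flow of potentials is
\begin{equation}\label{MA}
\de_t\phi=\log\det(\phi_{a\bar b}).
\end{equation}
It is preserved by adding a fixed pluriharmonic function, and by passing to
\[
\phi^{\lambda,A}(s,z)=\lambda^{-1}\phi(\lambda s,Az)+s\log\big(\lambda^n/|\det A|^2\big),\qquad \lambda>0,\ A\in GL_n(\CC).
\]
The function $\rho$ is plurisubharmonic and tends to $-\infty$ at the origin. Adding $\eps\rho$ therefore shows that the maximum principle for functions bounded above needs no boundary condition at $z=0$. This applies to every operator $\de_t-a^{a\bar b}\de_a\de_{\bar b}$ with $(a^{a\bar b})>0$.

The following construction is that of \cite{FIK} with a real parameter $p\in(0,n)$; compare \cite{FW}. The mean of the measure $m^{n-1}e^{-\mu m}dm$ on $(q,\infty)$ decreases strictly from $\infty$ to $q$ as $\mu$ runs over $(0,\infty)$. It equals $n$ for exactly one value $\mu=1/\gamma$. Put
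\[
\psi(m)=m^{1-n}e^{\mu m}\int_m^\infty(y-n)y^{n-1}e^{-\mu y}dy .
\]
Then $\psi-\gamma m$ is a polynomial in $1/m$, $\psi>0$ on $(q,\infty)$, $\psi(q)=0$, $\psi'(q)=p$, and
\begin{equation}\label{ODE}
\psi'+\Big(\frac{n-1}m-\mu\Big)\psi=n-m .
\end{equation}
Let $m(\rho)$ solve $dm/d\rho=\psi(m)$ with $m\sim\gamma e^{\gamma\rho}$ at $+\infty$. Near $-\infty$, $m-q$ is a smooth function of $e^{p\rho}$ with a simple zero. By \eqref{ODE}, $m$ has a primitive $\Phi$ with $\log(m^{n-1}\psi)-n\rho=\mu m-\Phi$. Hence
\[
\hat\phi=s\,\Phi(\rho-\mu\log s)+n(\mu-1)(s\log s-s)
\]
solves \eqref{MA} and satisfies $\hat\phi^{\lambda,\lambda^{\mu/2}}=\hat\phi$. The metric $\hat\omega=\ddbar\hat\phi$ has cone angle $2\pi\alpha$ along $E$. It converges smoothly to $\ddbar|z|^{2\gamma}$ away from $z=0$ as $s\to0$.

The function $h=Z\hat\phi=sm$ is comparable to $s+|z|^{2\gamma}$. With respect to $\hat\omega$,
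\begin{equation}\label{model}
\Box h=-n,\qquad|\de h|^2\le Ch,\qquad|\mathrm{Rm}|\le C/h,\qquad|A^*\hat\omega-\hat\omega|\le C|A-I|
\end{equation}
for $A$ near $I$. The curvature bound holds because the components of $s\,\mathrm{Rm}$ are combinations of $\psi''$, $(\psi/m)'$ and $(m-\psi)/m^2$. For the last bound, $V\hat\phi$ is $h$ times a smooth function on $\PP^{n-1}$, so $\de\db(V\hat\phi)$ is bounded.

Let $\cQ_r=\{0<|z|^{2\gamma}\le r,\ 0<s\le r\}$.

\begin{lem}\label{linear}
There are $\kappa_0,C>0$ with the following property. Let $w$ be real and caloric for $\hat\omega$ in the interior of $\cQ_1$, with $|w|\le1$. Then there are a pluriharmonic polynomial $\ell$ and $V\in\gl$, both bounded by $C$, such that
\[
|w-\ell-\operatorname{Re}(V\hat\phi-s\tr V)|\le Ch^{1+\kappa_0}\quad\text{on }\cQ_{1/2}.
\]
\end{lem}

\begin{proof}
In the variables $\tau=-\log s$ and $s^{-\mu/2}z$, the equation becomes $\de_\tau w=-\mathcal Lw$. Here $\mathcal L=-\Delta+\mu\de_\rho$ is the weighted Laplacian of $\hat\omega|_{s=1}$ with weight $e^{-\mu m}$. Its spectrum is discrete, since $|\de m|\to\infty$ while $\Delta m$ is bounded. On a function $u(\rho)$ times a spherical harmonic of bidegree $(l,l')$, it acts by
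\[
-\frac{u''}\psi-\Big(\frac{n-1}m-\mu\Big)u'+\Big(\frac{(l-l')^2}{4\psi}+\frac{2ll'+(n-1)(l+l')}{2m}\Big)u .
\]
In bidegree $(0,0)$ the first two eigenfunctions are $1$ and $m-n$, with eigenvalues $0$ and $1$. In bidegree $(1,1)$ the first is $m$, with eigenvalue $1$. In bidegrees $(l,0)$ and $(0,l)$ the first is $e^{l\rho/2}$. Comparing potentials with those of bidegrees $(0,0)$ and $(1,1)$, the min-max principle shows that all other eigenvalues exceed $1$. So the modes with eigenvalue at most $1$ give precisely functions of the form $\ell+\operatorname{Re}(V\hat\phi-s\tr V)$.

Cut $w$ off near $|z|=1$. The resulting error has weighted $L^2$ norm $O(\exp(-ce^\tau))$. No boundary term arises at $z=0$, since $w$ is bounded and the divisor has zero capacity. By eigenfunction expansion, the difference $w'$ in the statement has weighted norm $O(s^{1+\kappa_0})$. Moser's estimate then gives $|w'|\le C_Ms^{1+\kappa_0}$ where $h\le2Ms$. For large $M$, \eqref{model} shows that $(h-Ms)^{1+\kappa_0}$ is a supersolution where $h\ge2Ms$, and the maximum principle finishes the proof.
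\end{proof}

\section{Estimates along the conical K\"ahler-Ricci flow}

We use the following results from the existence theory.

\begin{thm}[Chen-Wang \cite{CW1,CW2}, Shen \cite{Sh1,Sh2}]\label{exist}
On compact subintervals of $(0,T)$, the solution of \eqref{flow} is smooth off $E$, uniformly equivalent to $\omega(0)$, and H\"older continuous in the conical parabolic sense. For such metrics and H\"older continuous $c,F$, the Cauchy problem for $\de_tw=\Delta w+cw+F$ is solvable, with Schauder estimates, in the class where $w,\de w,\de\db w,\de_tw$ are H\"older continuous.
\end{thm}

Let $\eps>0$. The function $\eps\log|\sigma|_\eta^2$ is a barrier at $E$. Composing it with a fixed cutoff gives $\chi_\eps\in C_c^\infty(X\setminus E)$ with $\chi_\eps\to1$ and $\int(|\de\chi_\eps|^2+|\de\db\chi_\eps|)\,\omega^n\to0$. Thus the maximum principle and integration by parts apply on $X\setminus E$ to the bounded quantities used below.

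Apply Theorem \ref{exist} to the time derivative of the potential. It follows that this function has bounded gradient, and that $R$ is H\"older continuous, on compact subintervals of $(0,T)$. We restart the flow at a small positive time, so that all of this holds from $t=0$. We scale $z$ so that it is defined near $U=\{|z|\le1\}$.

\begin{prop}\label{basic}
We have $R\ge-C$, $\omega^n\le C\omega(0)^n$ and $\omega\ge c\,\pi^*\omega_Y$, and $\omega$ converges smoothly on $X\setminus E$ as $t\to T$. On $U\setminus E$ we have $\omega=\ddbar\phi$, where $\phi$ solves \eqref{MA} and $\phi-qs\rho$ is bounded for $s$ bounded away from zero.
\end{prop}

\begin{proof}
The argument is standard, see \cite{SW1,Sh1}. The maximum principle gives $R\ge-C$, and hence the volume bound. Write
\[
\omega=\tfrac sT\omega(0)+\tfrac tT\pi^*\omega_Y+\ddbar\varphi,\qquad \dot\varphi=\log(\omega^n/\Omega),\qquad\varphi|_{t=0}=0,
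\]
with $\Omega$ comparable to $\omega(0)^n$. Then $\varphi$ and $\dot\varphi$ are bounded above, and
\[
\Box(s\dot\varphi+\varphi+nt)=\tr_\omega\pi^*\omega_Y,\qquad \Box\log\tr_\omega\pi^*\omega_Y\le C\tr_\omega\pi^*\omega_Y .
\]
Hence $\tr_\omega\pi^*\omega_Y\le C$. This bounds the metric on both sides away from $E$, and \cite{ShW} gives all derivatives.

The class of $\omega(0)$ on $U$ is that of $qT\ddbar\rho$, and $H^1(U,\mathcal O)=0$. So $\omega(0)$ has a potential $qT\rho+O(1)$. Now integrate $\log\det g=-q\rho+O(1)$ in time.
\end{proof}

In particular $|z|^{k-1}|\de z_a|\le C$ on $U$.

For $s_1>s_2$ let $P=P_{s_1,s_2}$ be the heat operator from time $s_1$ to time $s_2$, and let $\tau=s_1-s_2$. For caloric $w$,
\begin{equation}\label{bochner}
\Box|\de w|^2=-|\nabla\de w|^2-|\de\db w|^2,\qquad\Box|\db w|^2=-|\overline\nabla\db w|^2-|\de\db w|^2,
\end{equation}
where $\nabla$ is the $(1,0)$ part of the connection. Both $|\de w|$ and $|\db w|$ are subsolutions. For a time-independent holomorphic tensor $\zeta$ we have $\Box|\zeta|^2=-|\nabla\zeta|^2$ and $\Box\log|\zeta|\le0$.

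Hence $|\de Pw|\le P|\de w|$. This has the usual consequences, whose proofs use only the maximum principle \cite{BGL,HN,Ba}. For real $w$:
\begin{gather}
2\tau|\de Pw|^2\le P(w^2)-(Pw)^2\le2\tau P|\de w|^2,\qquad Pe^w\le e^{Pw+\tau\sup|\de w|^2},\label{poinc}\\
(Pw)^2(x)\le P(w^2)(y)\,e^{d_{s_2}(x,y)^2/2\tau},\label{wang}\\
P(w^2)-(Pw)^2\le C\sqrt\tau\,\sup|w|\;P|\de w|.\label{cheeger}
\end{gather}
Here \eqref{wang} is F.-Y. Wang's Harnack inequality. For \eqref{cheeger}, write the left side as $2\int P_{s,s_2}|\de P_{s_1,s}w|^2ds$, and bound one factor of the gradient by the first inequality in \eqref{poinc}. The Gaussian logarithmic Sobolev inequality for the kernels of $P$ follows in the same way.

\begin{lem}\label{measure}
For $w\ge0$ we have $Pw\le C\tau^{-n}\int w\,\omega^n$. There are base points $(x_j,b_j)$, with $b_j\to0$, $z(x_j)\to0$ and $|V|(x_j,b_j)\to0$ for all $V\in\gl$, whose conjugate heat kernels converge to probability measures $\nu_s=e^{-f}\omega^n$. Write $\|\cdot\|_s$ for the norm of $L^2(\nu_s)$, and set
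\[
S=s(\Ric+\ddbar f)-\omega,\qquad\delta(s)^2=\|S\|_s^2+\|s\nabla\de f\|_s^2+s^2 .
\]
Then
\[
e^{-f}\le Cs^{-n},\qquad s\|\de f\|_s^2\le C,\qquad\int_0^{T/2}\delta(s)^2\frac{ds}s<\infty .
\]
\end{lem}

\begin{proof}
Let $e^{-f}$ be a positive solution of the conjugate heat equation with unit mass, and let $\tau$ decrease at unit speed in $t$. By Theorem \ref{exist} and Moser's Harnack inequality, $f$, $\de f$ and $\Delta f$ are bounded on compact time intervals. So Perelman's pointwise identity \cite{Per} may be integrated against $\chi_\eps$. It shows that
\[
\mathcal W=\int\big(\tau(|\de f|^2+R)+f\big)e^{-f}\omega^n-n\log\tau
\]
has $t$-derivative $\tau\int\big(|\Ric+\ddbar f-\omega/\tau|^2+|\nabla\de f|^2\big)e^{-f}\omega^n$.

The Sobolev inequality of $\omega(0)$ gives $\mathcal W\ge-C$ at $t=0$, hence at all times. This is a uniform logarithmic Sobolev inequality. Together with $R\ge-C$, it gives the kernel bound by Davies' method, exactly as in \cite{Zh}.

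Approximate the Dirac mass at a point off $E$ by positive bump functions of width $\sqrt\tau\to0$. This shows $\mathcal W\le C$ for its conjugate heat kernel. The three estimates follow for these kernels, with $\tau$ in place of $s$. They pass to a subsequential limit by Schauder estimates and Fatou's lemma.

It remains to choose $x_j$. The spherical mean $\bar\phi(\rho)$ is convex, with slope tending to $qs$ at $-\infty$. The spherical mean of $\sum_{a,b}|z_a\de_b|^2$ is $\bar\phi''+(n-1)\bar\phi'$. So there are points arbitrarily near $E$ where this sum is at most $nqs$.
\end{proof}

For bounded $u$ with $\Box u$ bounded above or integrable, we have
\begin{equation}\label{ibp}
\int u\,d\nu_{s_2}-\int u\,d\nu_{s_1}=\int_{s_2}^{s_1}\!\!\int\Box u\,d\nu_s\,ds .
\end{equation}
Inequalities \eqref{poinc} and \eqref{cheeger} and the logarithmic Sobolev inequality pass to $\nu_s$, with $\tau=s$. Gross's argument then gives hypercontractivity and Borell's reverse form of it. For $w>0$,
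\begin{equation}\label{hyper}
\begin{aligned}
\|Pw\|_{L^{r_2}(\nu_{s_2})}&\le\|w\|_{L^{r_1}(\nu_{s_1})}&&\text{if }r_1>1,\ (r_2-1)s_2\le(r_1-1)s_1,\\
\|Pw\|_{L^{r_2}(\nu_{s_2})}&\ge\|w\|_{L^{r_1}(\nu_{s_1})}&&\text{if }r_1<1,\ (1-r_2)s_2\le(1-r_1)s_1 .
\end{aligned}
\end{equation}

We now localize. The function $\beta=\min(|z|^k,2^{-k})$, extended by a constant, is uniformly Lipschitz and satisfies $\Delta\beta^2\le C$. By \eqref{poinc}, a kernel based in $\{|z|\le\frac14\}$ gives mass at most $Ce^{-c/\tau}$ to the complement of $\{|z|<\frac12\}$. The same holds for $\nu_s$ with $\tau=s$, and $\int\beta^2d\nu_s\le Cs$.

Multiply all objects defined on $U$ by a fixed cutoff equal to one on $\{|z|\le\frac12\}$. Define Hermitian forms on vector fields $V\in\gl$ and on linear functions $\ell$ by
\[
Q_s(V)=\|V\|_s^2,\qquad F_s(V)=\int_0^sQ_{s'}(V)\,ds',\qquad H_s(\ell)=\|\ell\|_s^2 .
\]
We have $d\nu_s\le Cs^{-n}\omega(0)^n$ and $|V|\ge c|z|^{k-1}|Vz|$. Also $\{|\ell|\le\eps\}\cap U$ has volume $O(\eps^c)$ for unit $\ell$. Hence, relative to fixed forms,
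\begin{equation}\label{poly}
Q_s\ge s^C,\qquad s^C\le H_s\le s^c\qquad\text{for small }s.
\end{equation}

\begin{remark}\label{negl}
The cutoff produces errors in evolution inequalities. They are supported in $\{\frac12\le|z|\le1\}$, where the geometry is uniformly bounded. By \eqref{poly}, our normalizations enlarge them by at most a power of $1/s$. By Duhamel's formula they contribute $O(e^{-c/s})$ to $L^r(\nu)$ estimates, and to pointwise estimates in $\{|z|\le\frac14\}$. We omit them from now on. In particular $Q_s$ and $H_s$ are nondecreasing in $s$; this becomes exact on adding $e^{-c/2s}$ times a fixed form.
\end{remark}

\section{Holomorphic vector fields along the flow}

For $V\in\gl$, let $V^\flat$ be the dual $(0,1)$-form. It equals $\db$ of the caloric function $V\phi-s\tr V$. The next lemma says that a caloric function cannot have $\db$-derivative close to $V^\flat$ unless its $\de$-derivative is about as large. This is where the choice of base points enters.

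\begin{lem}\label{key}
Let $w$ be caloric with bounded gradient, and let $e(s)=\|\db w-V^\flat\|_s$. Then
\[
\int_0^s\|\de\db w-\nabla V^\flat\|^2ds'\le e(s)^2,\qquad
\|\de w\|_s^2\ge\big(\|V\|_s-e(s)\big)_+^2+\int_0^s\|\nabla\de w\|^2ds' .
\]
\end{lem}

\begin{proof}
Integrate \eqref{bochner} against the kernel based at $(x_j,b_j)$. With norms taken for that kernel,
\begin{gather*}
\int_{b_j}^s\|\nabla V\|^2=\|V\|_s^2-|V|^2(x_j,b_j),\qquad\int_{b_j}^s\|\de\db w-\nabla V^\flat\|^2\le e(s)^2,\\
\int_{b_j}^s\big(\|\de\db w\|^2+\|\nabla\de w\|^2\big)\le\|\de w\|_s^2 .
\end{gather*}
Apply the triangle inequality and let $j\to\infty$.
\end{proof}

Define
\[
\vartheta_V=s(Vf-\dv V),\qquad\Xi=s\nabla^{1,0}f .
\]
At each time $\vartheta_V$ is bounded, because $\log\det g+q\rho$ has bounded gradient. Moreover
\begin{equation}\label{theta}
\db\vartheta_V=V^\flat+S(V,\cdot),\qquad\int u\,\vartheta_V\,d\nu_s=s\int Vu\,d\nu_s .
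\end{equation}

\begin{lem}\label{gap}
Let $0<\eps<\frac12$ and $L=4/\eps$. Fix a small $s$ with $\delta=\delta(s)\le1$. There is a caloric $w$, starting at time $s$, with
\[
\|w\|_s^2\le sQ_s(V)+2s\delta\,Q_{Ls}(V),\qquad e(s')\le2\delta\,Q_{Ls}(V)^{1/2}\quad\text{for }s'\le(1-\eps)s .
\]
Consequently $2F_s\le(1+2\eps)sQ_s+Cs\delta\,Q_{Ls}$.
\end{lem}

\begin{proof}
Taking $u=\overline{\vartheta_V}$ in \eqref{theta} and using \eqref{hyper} gives
\begin{equation}\label{thetanorm}
\|\vartheta_V\|_s^2\le sQ_s(V)+s\delta\,Q_{3s}(V).
\end{equation}
By H\"older's inequality and \eqref{hyper}, $S(V,\cdot)$ has $L^{2-\eps}(\nu_s)$ norm at most $\delta Q_{Ls}(V)^{1/2}$. Take $w(s)=\chi_{\eps'}\vartheta_V$ with $\eps'$ very small. Since $|\db w-V^\flat|$ is a subsolution, \eqref{hyper} gives the bound on $e$.

Finally $\Box|w|^2=-|\de w|^2-|\db w|^2$, so by Lemma \ref{key}
\[
\|w\|_s^2\ge\int_0^s\big(\|\de w\|^2+\|\db w\|^2\big)\ge2\int_0^{(1-\eps)s}\big(\|V\|-e\big)_+^2 .
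\]
The last claim follows from the monotonicity of $Q$.
\end{proof}

\begin{lem}\label{scales}
There are $\lambda_i\to0$ such that, locally uniformly in $s\in(0,\infty)$,
\[
\frac{Q_{\lambda_is}(V)}{Q_{\lambda_i}(V)}\to s\quad\text{uniformly in }V\ne0,\qquad C(s)^{-1}H_{\lambda_i}\le H_{\lambda_is}\le C(s)H_{\lambda_i}.
\]
\end{lem}

\begin{proof}
Let $\tau=-\log s$. The functions $\log\det Q$ and $\log\det H$ are nonincreasing in $\tau$, and are at least $-C\tau$. So the set of $\tau$ where $Q_{Ls}\le MQ_s$ fails has upper density at most $C\log L/\log M$. For any $c>0$ the set where $\delta>c$ has finite measure. Let $m_1,\dots,m_{n^2}\ge0$ be the eigenvalues of $sQ_s$ relative to $F_s$. Lemma \ref{gap} now shows that, for each $\eps>0$, we have $\min m_a\ge2-\eps$ outside a set of density zero.

Next we bound $\det F$ from below. By \eqref{poly} there are $s_j\to0$ with $H_{3s_j}\le CH_{s_j/2}$. Use coordinates orthonormal for $H_{s_j}$, and let $|V|_0$ denote the matrix norm. Since $\Box|z|^2=-|\de z|^2$, there is $s\in[s_j/2,s_j]$ with $\|\de z\|_s^2\le C/s_j$. By \eqref{hyper}, the $L^4$, $L^2$ and $L^1$ norms of linear functions at that time are comparable. Therefore
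\[
c|V|_0\le\int|Vz|\,d\nu_s\le\|V\|_s\|\de z\|_s .
\]
Conjugation acts on $\gl$ with determinant one. So $\det Q_{s_j}\ge cs_j^{n^2}$ in a fixed basis, and $\det F_{2s_j}\ge cs_j^{2n^2}$.

Now $\sum m_a=-\de_\tau\log\det F$. Its average over $\tau\le-\log2s_j$ is thus at most $2n^2+o(1)$. By the first paragraph, the average of $\sum|m_a-2|$ tends to zero. The average of $-\de_\tau\log\det H$ is bounded. By the Hardy-Littlewood inequality, the middle third of this interval contains a point $-\log\lambda_j$ where the maximal function of the first quantity is $o(1)$ and that of the second is $O(1)$.

This gives the claim for $H$, and shows that $F_{\lambda_is}(V)/F_{\lambda_i}(V)\to s^2$. As $Q$ is monotone, we may differentiate this limit.
\end{proof}

Until the end of Section 6 we work with the rescaled flows $\omega_i(s)=\lambda_i^{-1}\omega(\lambda_is)$, in coordinates $z$ orthonormal for $H_{\lambda_i}$. We usually omit the index $i$, and we pass to subsequences freely. By \eqref{poly} the domains of the coordinates exhaust $\CC^n$. Also $\delta\to0$ in $L^2_{\rm loc}(0,\infty)$.

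A sequence is \emph{tight} if it is bounded in probability for $d\nu_s\,ds$ on compact intervals of $s$. It is $o(1)$ if it tends to zero in probability there. For example, $\Xi$ is tight.

\begin{lem}\label{rigid}
Let $V=V_i$ satisfy $Q_1(V)\le C$. There are caloric functions $w=w_i$, defined for $s\le\Lambda_i$ with $\Lambda_i\to\infty$, such that $w$, $\de w$, $\db w$ are bounded in every $L^r(\nu_s)$, $r<\infty$, and
\[
\db w-V^\flat=o(1),\qquad w-\vartheta_V=o(1),\qquad\nabla\de w=o(1),\qquad(\Xi-\overline\Xi)w=o(1).
\]
\end{lem}

\begin{proof}
Normalize $Q_1(V)=1$. Fix $\Lambda$ with $\delta(\Lambda)\to0$, as holds for almost every $\Lambda$ along a subsequence. Apply Lemma \ref{gap} at time $\Lambda$, with $\eps\to0$ slowly. Then $\|w\|_\Lambda^2\le\Lambda^2+o(1)$. For $s<\Lambda$ we have $e(s)\to0$, $\|\db w\|_s^2\to s$ and $\liminf\|\de w\|_s^2\ge s$.

Since $\|w\|_\Lambda^2\ge\int_0^\Lambda(\|\de w\|^2+\|\db w\|^2)$, equality holds in the limit. By monotonicity in $s$ and Lemma \ref{key},
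\[
\|\de w\|_s^2\to s,\qquad\|w\|_s^2\to s^2,\qquad\int_0^s\|\nabla\de w\|^2\to0 .
\]
By \eqref{theta}, $\int\bar w\vartheta_Vd\nu_s\to s^2$. With \eqref{thetanorm} this gives $w-\vartheta_V\to0$ in $L^2$. Let $\Lambda\to\infty$ by a diagonal argument. The $L^r$ bounds then follow from \eqref{hyper}.

Lemma \ref{key} also gives $\Delta w-\dv V=o(1)$. So $\overline\Xi w-s\Delta w=\vartheta_V+o(1)=w+o(1)$.

Put $u=\Xi w-s\Delta w$. Integration by parts and the weighted Bochner formula give
\[
\int u\bar w\,d\nu_s=s\|\de w\|_s^2,\qquad
\|u\|_s^2=s^2\|\nabla\de w\|_s^2+s\|\de w\|_s^2+s\int S(\de w,\overline{\de w})\,d\nu_s .
\]
Both tend to $s^2$ in $L^1_{\rm loc}(ds)$. Hence $u-w=o(1)$, and the last claim follows.
\end{proof}

\section{Estimates in the rescaled coordinates}

We show that the vector fields stay bounded in the coordinates just chosen. The danger is that the functions $z_a$, although linearly independent, become functionally dependent in the limit.

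\begin{lem}\label{small}
Let $u=u_i$ be the norm of a holomorphic tensor, of a tuple of such tensors, or of a linear function. Suppose $u$ is bounded near $E$, $\|u\|_s\le C(s)$ for all $s$, and $\|u\|_{s_0}\ge c$. Then
\[
\int\big(\log^-(u+\lambda_i)\big)^{3/4}d\nu_s\le C(s)\qquad\text{for }s\ge8s_0 .
\]
In particular $1/u$ is bounded in probability at each such time.
\end{lem}

\begin{proof}
The function $v=\log(u+\lambda_i)$ is a subsolution; the term $\lambda_i$ makes Remark \ref{negl} applicable. By \eqref{hyper}, $u$ is bounded in $L^4(\nu_{s_0})$. So $v\ge-C$ on a set of $\nu_{s_0}$-measure at least $c'$.

Let $P=P_{s,s_0}$. Then $v\le Pv^+-Pv^-$ at time $s_0$, and $Pv^+$ is bounded in $L^1$. So $Pv^-\le C$ on a set of measure $c'/2$. Apply the second line of \eqref{hyper} to $1+v^-$, with $r_1=\frac34$ and $r_2=-1$.
\end{proof}

By Lemma \ref{scales}, it follows that $|\ell|^{\pm1}$ is bounded in probability at every time, for each fixed linear $\ell\ne0$. The same holds for $|V|^{\pm1}$ if $Q_1(V)=1$. If $G$ is a fixed homogeneous polynomial of degree $k$, then $G$ and $\de G$ are bounded in all $L^r(\nu_s)$, by \eqref{hyper} and $s\|\de G\|_s^2\le\|G\|_{2s}^2$.

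The next lemma allows us to differentiate approximate identities. The truncation device is that of Boccardo-Murat \cite{BM}. Write $D=\nabla+\overline\nabla$, and $\iint$ for integration against $d\nu_sds$ over a compact interval.

\begin{lem}\label{diff}
Let $\zeta$ be a fixed tensor polynomial in finitely many $G,\de G,w,\de w$, with $G$ as above and $w$ as in Lemma \ref{rigid}. Then $D\zeta$ is bounded in $L^2$, and
\[
\iint_{\{|\zeta|\le\eps\}}|D\zeta|^2\le C\eps .
\]
In particular, $\zeta=o(1)$ implies $D\zeta=o(1)$.
\end{lem}

\begin{proof}
In evolving unitary frames each factor $\zeta_j$ satisfies $\Box\zeta_j=0$. With $\Sigma=1+\sum|\zeta_j|^2$ we have $\Box\Sigma^r\le-r\Sigma^{r-1}\sum|D\zeta_j|^2$ for $r\ge1$. By \eqref{ibp}, $\iint(|\Box\zeta|+|D\zeta|^2)\le C$. Now apply \eqref{ibp} to
\[
\Box\sqrt{\eps^2+|\zeta|^2}\le|\Box\zeta|-\frac{\eps^2|D\zeta|^2}{2(\eps^2+|\zeta|^2)^{3/2}}.\qedhere
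\]
\end{proof}

\begin{prop}\label{bounded}
For each fixed $V\in\gl$, the sequence $Q_1(V)$ is bounded.
\end{prop}

\begin{proof}
Otherwise $Q_1(z_a\de_b)\to\infty$ for some $a,b$. We have $|z_a\de_b|=|z_a/z_1|\,|z_1\de_b|$ pointwise. By Lemma \ref{small}, the numbers $Q_1(z_a\de_b)$, $1\le a\le n$, are therefore comparable. So $N^2=Q_1(z_1\de_b)\to\infty$, and Lemma \ref{rigid} applies to each $V_a=z_a\de_b/N$, giving functions $w_a$. Put $G_a=z_1^{k-1}z_a$.

\emph{Step 1: an approximate linear system.} Since
\[
N\vartheta_{V_a}=s\big(z_a\de_b(f-\log\det g)-\delta_{ab}\big),
\]
the function $\zeta=G_1w_a-G_aw_1$ is $o(1)$. Applying Lemma \ref{diff} to $\zeta$ and then to $\de\zeta$ gives $D\zeta=o(1)$ and $\nabla\de\zeta=o(1)$. Applying it to $w_1$ shows that $1/w_1$ is tight, because $1/|\db w_1|$ is.

Set $M=w_1/G_1$. Then $M^{\pm1}$, $DM$ and $\nabla\de M$ are tight, and $w_a=MG_a+\zeta/G_1$. By Lemma \ref{rigid}, $\nabla\de(MG_a)$ and $(\Xi-\overline\Xi)(MG_a)$ are $o(1)$. Consider the $1$-jets $j_a=(G_a,\de G_a)$, which are holomorphic sections of $\CC\oplus T^*$. We obtain
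\begin{equation}\label{system}
\nabla j_a=\mathcal Aj_a+o(1),\qquad\Xi G_a=\tilde\mu G_a+o(1),
\end{equation}
where $\mathcal A$ and $\tilde\mu$ are tight and do not depend on $a$.

\emph{Step 2: the jets are independent.} For $I\subset\{1,\dots,n\}$ let $j_I=\bigwedge_{a\in I}j_a$. Choose $I$ of maximal size such that $\|j_I\|_{s_0}\ge c$ for some $s_0$, along some subsequence. From now on $s\ge8s_0$, so $1/|j_I|$ is tight.

Suppose some index $d$ is not in $I$. Let $\sum_{a\in I}c_aj_a$ be the orthogonal projection of $j_d$ onto the span of these $j_a$. By maximality,
\begin{equation}\label{dep}
j_d=\textstyle\sum c_aj_a+o(1).
\end{equation}
We have $c_a=\langle j',j_I\rangle/|j_I|^2$, where $j'$ is $j_I$ with $j_a$ replaced by $j_d$. Now $j'=c_aj_I+o(1)$, and \eqref{system} gives $\nabla j'=c_a\nabla j_I+o(1)$. Hence $Dc_a=o(1)$.

To conclude that $c_a$ is nearly constant, we cut off the zeros of $j_I$. Let $K=\log(1/\eps)$. We have
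\[
\Box\log(\eps^2+|j_I|^2)\le-\eps^2|\nabla j_I|^2(\eps^2+|j_I|^2)^{-2}.
\]
So \eqref{ibp} and Lemma \ref{small} give, for large $i$,
\[
\eps^{-2}\iint_{\{|j_I|\le2\eps\}}|\nabla j_I|^2\le CK^{1/4},\qquad\nu_s\{|j_I|\le2\eps\}\le CK^{-3/4}.
\]
Let $\chi$ be a cutoff function of $|j_I|/\eps$, vanishing where $|j_I|\le\eps$ and equal to one where $|j_I|\ge2\eps$. Then $\iint|D\chi|\le CK^{-1/4}$. For real $\Theta\in C_c^\infty(\CC)$, the form $\chi D\Theta(c_a)$ is $o(1)$ and bounded in $L^2$, so it tends to zero in $L^1$.

Apply \eqref{cheeger} to $\chi\Theta(c_a)$, let $i\to\infty$, and then let $\eps\to0$. The $\nu_s$-variance of $\Theta(c_a)$ tends to zero in $L^1_{\rm loc}(ds)$. Thus we can find a time, and a subsequence, at which \eqref{dep} holds and each $c_a$ converges in probability to a constant $c_a^\infty$. At that time $z_1^{k-1}(z_d-\sum c^\infty_az_a)\to0$ in probability. This contradicts Lemma \ref{small}. Hence $I=\{1,\dots,n\}$.

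\emph{Step 3: the Jacobian.} Write $j_I=(B,J)$, where $B$ is an $(n-1)$-form and
\[
J=\de G_1\wedge\dots\wedge\de G_n=kz_1^{n(k-1)}dz_1\wedge\dots\wedge dz_n .
\]
By \eqref{system}, contracting $j_I$ with $(-\tilde\mu,\Xi)$ gives $\tilde\mu B=\iota_\Xi J+o(1)$.

Suppose $\|J\|_s\to0$ for all $s$. Then $1/|B|$ is tight, so $\tilde\mu$ and $\Xi G_1$ are $o(1)$. But
\begin{equation}\label{freq}
\int\Xi G_1\cdot\overline{G_1}\,d\nu_s=s\|\de G_1\|_s^2\ge\int_0^s\|\de G_1\|^2=\|G_1\|_s^2\ge c,
\end{equation}
and the integrand on the left is uniformly integrable. This is a contradiction.

By Lemma \ref{small}, along a subsequence $1/|J|$ is tight for large $s$. So $\det g$ is tight in the coordinates $z$. So is $g^{-1}$, since the $\de G_a$ and $1/z_1$ are. Hence $g$ and $|z_1\de_b|$ are tight. As $N/|z_1\de_b|$ is also tight, this contradicts $N\to\infty$.
\end{proof}

\section{Convergence along a sequence of scales}

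We call a set $\{r^{-1}\le|z|\le r\}$ an annulus. Fix a point $o$ with $|z(o)|=1$.

\begin{lem}\label{smooth}
The flows $\omega_i$ and the functions $f$ subconverge smoothly on $(\CC^n\setminus\{0\})\times(0,\infty)$, and $\nu_s$ loses no mass. For $u\ge0$, $s$ in a compact interval, and $s'\ge s+1$,
\begin{equation}\label{point}
P_{s',s}u(x)\le C\|u\|_{s'}\exp\big(d_s(x,o)^2/(s'-s)\big).
\end{equation}
\end{lem}

\begin{proof}
Let $u^2=\sum|z_a\de_b|^2$; the function $u$ is a subsolution. By Lemma \ref{scales} and Proposition \ref{bounded}, $\|u\|_{4^j}^2\le C4^j$ for $0\le j\le J_i$, where $J_i\to\infty$. Some fixed annulus carries half of $\nu_s$. By Chebyshev's inequality it contains a point $y$ with $P_{4^j,s}(u^2)(y)\le Cj^24^j$ for all $j_0\le j\le J_i$. By \eqref{wang}, $u\le Cj2^j$ within distance $2^j$ of $y$.

An orbit of a linear vector field of bounded matrix norm therefore needs time at least $c/j$ to pass from distance $2^{j-1}$ to distance $2^j$. Since $\sum1/j=\infty$, every annulus lies within bounded distance of $y$. Integrating \eqref{wang} over $y$ in an annulus gives \eqref{point}.

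Apply \eqref{point} to $|V|$, and to $|\de G|$ for all monomials $G$ of degree $k$. This bounds the metrics above and below on annuli, and \cite{ShW} bounds all derivatives. The densities $e^{-f}$ are bounded solutions of the conjugate heat equation. They lose no mass, since $|z|^{\pm1}$ is bounded in probability. So their limit is positive.
\end{proof}

\begin{lem}\label{identify}
After a fixed linear change of coordinates, the limit is the soliton of Section 2 with some parameter $p'\in(0,p]$ in place of $p$.
\end{lem}

\begin{proof}
Fix $s$. In the limit $S=0$ and $\Xi$ is holomorphic. With $\Psi=f-\log\det g$ we have
\[
\omega=s\ddbar\Psi,\qquad\vartheta_V=s(V\Psi-\tr V),
\]
and $\nu_s$ is a multiple of $e^{-\Psi}$ times Lebesgue measure. By Lemma \ref{rigid} and \eqref{point}, $\nabla\de\vartheta_V=0$, and the Killing field $\sqrt{-1}(\Xi-\overline\Xi)$ annihilates $\vartheta_V$. Also $\int\vartheta_Vd\nu_s=0$, by \eqref{theta} and \eqref{thetanorm}.

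This Killing field therefore commutes with $V=\nabla^{1,0}\vartheta_V$ for every $V\in\gl$. So $\Xi=\mu'Z$ for a constant $\mu'$, and $\mu'>0$ by the limit of \eqref{freq}.

The field $W=\nabla^{1,0}\overline{\vartheta_V}$ is holomorphic and commutes with $Z$, so it is linear. The function $\vartheta_W-\overline{\vartheta_V}$ is holomorphic, invariant under the circle action, and of mean zero. So it vanishes. Thus the $V$ with $\vartheta_V$ purely imaginary form a real form of $\gl$.

The real flows of these $V$ preserve $\nu_s$, and hence the form $H_s$. Counting dimensions, they generate the unitary group of $H_s$. After a linear change, $\Psi$ is therefore a function of $\rho$. Since $S=0$ and $\Xi$ is a multiple of $Z$ at all times, $\omega/s$ evolves by dilations.

Put $m=\Psi'$ and $\psi=\Psi''$, and let $(q',m_1)$ be the range of $m$. The equation $\Xi=\mu'Z$ is \eqref{ODE} with $\mu'$ in place of $\mu$. We have $q'\ge q$, because the spherical means of the rescaled potentials have slope at least $qs$. Since $\rho$ ranges over $\mathbb R$, the function $\psi$ vanishes at each finite endpoint. The identity $\int\vartheta_Zd\nu_s=0$ reads
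\[
\int_{q'}^{m_1}(m-n)m^{n-1}e^{-\mu'm}dm=0 .
\]
So $q'<n<m_1$. If $m_1<\infty$, then $\psi$ has a simple zero at $m_1$, and $|z|$ is unbounded at bounded distance from $o$. This contradicts \eqref{point}. Hence $m_1=\infty$, and the limit is the soliton with $p'=n-q'$.
\end{proof}

So far we have no control near $E$ or near $s=0$. We obtain both from the caloric function
\[
\varrho=P_{5,s}\,d_5(o,\cdot),\qquad 0<s\le5,
\]
which is nonnegative and $1$-Lipschitz.

\begin{lem}\label{horn}
For large $i$, on $\{0<|z|\le2\}\times(0,4]$ we have $|V|\le C$ and $|\de G|\le C$ for each fixed $V$ and $G$.
\end{lem}

\begin{proof}
By \eqref{point} with $s'$ large, $|V|$ and $|\de G|$ at time $5$ are at most $Ce^{d_5(o,\cdot)^2/100}$. By the Gaussian concentration in \eqref{poinc}, at all later times they are bounded in terms of $\varrho$. So it suffices to bound $\varrho$.

By the Poincar\'e inequality, $\int\varrho\,d\nu_s=\int\varrho\,d\nu_5\le C$. In the limit flow, a fixed punctured coordinate ball carries most of $\nu_s$ and has bounded diameter, uniformly for $s\le5$. Hence there is $C_0$ such that $\limsup_i\varrho\le C_0$, locally uniformly on $\{0<|z|\le2\}\times(0,5]$.

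Let $|z(x)|=2$. As long as $\varrho(x,s)\le C_0+1$, the bound on the fields $V$ in terms of $\varrho$ gives $\varrho\le C_0+2$ on a coordinate ball of fixed radius about $x$. There the metric is bounded on both sides. Interior estimates then give $|\de_t\varrho(x,s)|\le C$ for $s\le4$. Since $\varrho(x,s)\le C_0+\frac12$ until $s=o(1)$, we conclude that $\varrho\le C_0+1$ on $\{|z|=2\}\times(0,5]$ for large $i$.

Thus $u=(\varrho-C_0-2)_+$ on $\{|z|\le2\}$, extended by zero, is a subsolution. So $u\le\tilde u=P_{5,s}u$. Let $s\le4$, and suppose $\tilde u(\cdot,s)$ takes a value $a>5$. By \eqref{poinc}, the kernel based at that point gives mass at least $\frac12$ to the set $\{|u-a|\le5\}$ at time $5$. By the kernel bound in Lemma \ref{measure}, this set has volume at least $c$.

These sets lie in $\{|z|\le2\}$. By Stokes' theorem and the smooth convergence on annuli, that region has bounded volume at time $5$. Finally, $\tilde u$ is continuous and $\tilde u(o)\le\varrho(o)\le C$. If it took very large values, we would obtain too many disjoint sets of volume $c$. So $\tilde u$, and hence $\varrho$, is bounded.
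\end{proof}

\begin{prop}\label{onescale}
We have $p'=p$. The rescaled flows have potentials $\phi_i$ solving \eqref{MA} with $\sup_{\cQ_1}|\phi_i-\hat\phi|\to0$.
\end{prop}

\begin{proof}
Let $\phi_\infty$ be the soliton potential with parameter $p'$. At $s=2$ the metrics converge as closed positive currents on $\CC^n$, since such currents put no mass on a point. After adding pluriharmonic functions, $\phi_i\to\phi_\infty$ in $L^1$ on $\{|z|\le3\}$ at that time. By \eqref{MA} and Lemma \ref{horn}, the convergence is uniform on $\{r\le|z|\le2\}\times(0,2]$ for every $r>0$.

Lemma \ref{horn} gives $0\le\Delta_{\rm eucl}\phi_i\le C|z|^{-2}$. By Green's formula, the Euclidean gradient of $\phi_i$ is at most $C/|z|$ on $\{|z|\le1\}$ at $s=2$. So $\phi_i$ differs by a bounded amount from its spherical mean, which is convex in $\rho$. Use the tangent line of that mean at a very negative $\rho$. For any $\eps>0$ and large $i$, we get
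\[
\phi_i\ge\phi_\infty+\eps(\rho-1)\qquad\text{for }\rho\le0,\ s=2 .
\]

We remove the term $\eps\rho$ with a radial barrier, in the spirit of \cite{GZ}. For $\rho\le0$ and $\frac12\le s\le2$, let
\[
\underline\phi=\phi_\infty+\eps(s-1)\rho+\eps e^{p'\rho/2}-C_1\eps\log(1/\eps)\,(3-s).
\]
Then $\underline\phi'\ge(1-C\eps)\phi_\infty'$. Using $1+y\ge y^{2\eps/p'}$ for small $\eps$, we also have
\[
\log(\underline\phi''/\phi_\infty'')\ge\log\big(1+c\eps e^{-p'\rho/2}\big)\ge-\eps\rho-C\eps\log(1/\eps).
\]
So for large $C_1$, $\underline\phi$ is a subsolution of \eqref{MA}. For large $i$ it lies below $\phi_i$ at $s=2$ and at $\rho=0$. Hence $\underline\phi\le\phi_i$ as long as $\underline\phi-\phi_i$ stays bounded above at the origin, that is, as long as $q's+\eps(s-1)\ge qs$.

If $q'>q$, this holds down to $s=\frac12$ for small $\eps$. Letting $i\to\infty$ gives $\underline\phi\le\phi_\infty$ at that time, which is false as $\rho\to-\infty$. So $q'=q$ and $\phi_\infty=\hat\phi$. At $s=1$ we obtain $\phi_i\ge\hat\phi-C\eps\log(1/\eps)$.

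For the upper bound at $s=1$, note that $\phi_i-q\rho$ is bounded and subharmonic on each line through the origin, while $\hat\phi-q\rho$ is continuous at the origin. The maximum principle on small discs gives $\phi_i\le\hat\phi+o(1)$. Thus $\phi_i-\hat\phi\to0$ uniformly on the parabolic boundary of $\cQ_1$, and hence on $\cQ_1$.
\end{proof}

\section{Convergence at all scales}

Call a solution $\phi$ of \eqref{MA} on $\cQ_1$ \emph{$\eps$-close} if $|\phi-\hat\phi|\le\eps$, $R\ge-1$, and $\omega$ is uniformly equivalent to $\hat\omega$ for $s$ bounded away from zero. No control of the constant in this equivalence is assumed. Proposition \ref{onescale} provides rescalings of our flow that are $\eps$-close with $\eps$ as small as we wish.

\begin{lem}\label{metric}
Let $r>0$, and let $\phi$ be $\eps$-close with $\eps$ small depending on $r$. Then $|\omega-\hat\omega|_{\hat\omega}\le C_r\eps^{1/6}$ on $\cQ_{1/2}\setminus\cQ_r$. On $\cQ_{3/4}\cap\{|z|\ge r\}$, each derivative of $\phi-\hat\phi$ is $O(\eps)$.
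\end{lem}

\begin{proof}
We use Y.~Wang's parabolic version \cite{Wa} of Savin's theorem. It states that a solution of a degenerate parabolic equation which is sufficiently close in $C^0$ to a given smooth solution satisfies an interior $C^{2,\alpha}$ estimate. The operator need only be smooth and uniformly elliptic near the jets of the given solution. (To make $\log\det$ globally defined and monotone, truncate it below at a level that is not attained.) Together with Schauder estimates, this gives the second claim.

Let $w=\phi-\hat\phi$, and let $l_a$ be the eigenvalues of $\hat\omega$ relative to $\omega$. Then
\[
\Box w=\mathcal E:=\textstyle\sum(l_a-1-\log l_a)\ge\frac12\tr_\omega\hat\omega-C .
\]
By \eqref{model} and the Chern-Lu inequality, $\Box\log\tr_\omega\hat\omega\le C_r(1+\tr_\omega\hat\omega)$ for $s\ge r$. On $\cQ_{3/4}\cap\{s\ge r\}$ consider
\[
\Gamma=(\tfrac34-s)\log\big(\tfrac1n\tr_\omega\hat\omega\big)-\eps^{-2/3}w .
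\]
It satisfies $\Box\Gamma\le C-\frac12\eps^{-2/3}\mathcal E$. At an interior maximum of $\Gamma+\eps'\rho$ we have $\mathcal E\le C\eps^{2/3}$, and so $\Gamma\le C\eps^{1/3}$. The same bound holds on the parabolic boundary, by the second claim. Letting $\eps'\to0$, we get $\tr_\omega\hat\omega\le n+C\eps^{1/3}$ for $r\le s\le\frac12$.

Also $\ddot w=\hat R-R\le C_r$ and $|w|\le\eps$, so $\dot w\le C\eps^{1/2}$. Therefore $\mathcal E=\tr_\omega\hat\omega-n+\dot w\le C\eps^{1/3}$, and $|l_a-1|\le C\eps^{1/6}$.
\end{proof}

\begin{lem}\label{improve}
There are $\eps_0,r,\kappa_1>0$ with the following property. If $\phi$ is $\eps$-close with $\eps\le\eps_0$, then there are a pluriharmonic $\ell$ and a matrix $A$ with $|A-I|\le C\eps$ such that $(\phi-\ell)^{r,\,r^{\mu/2}A^{-1}}$ is $r^{\kappa_1}\eps$-close.
\end{lem}

\begin{proof}
Let $\kappa_1=\kappa_0/2$, and let $r$ be small, to be fixed at the end. Suppose the claim fails for $\phi_i$ with $\eps_i\to0$. By Lemma \ref{metric}, $(\phi_i-\hat\phi)/\eps_i$ subconverges smoothly in the interior, away from $z=0$ and up to $s=0$. The limit $w$ is caloric for $\hat\omega$, and $|w|\le1$. Take $\ell$ and $V$ from Lemma \ref{linear}, and put $A_i=\exp(\eps_iV/2)$. Then
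\[
\hat\phi^{1,A_i}=\hat\phi+\eps_i\operatorname{Re}(V\hat\phi-s\tr V)+O(\eps_i^2).
\]
So the functions $w_i=(\phi_i-\eps_i\ell-\hat\phi^{1,A_i})/\eps_i$ are uniformly bounded. Moreover
\begin{equation}\label{wi}
|w_i|\le C_0r^{1+\kappa_0}+o(1)
\end{equation}
on $\cQ_{3r}\cap\{|z|\ge r_i\}$, for some $r_i\to0$ and some $C_0$ independent of $r$.

Each $w_i$ solves a linear equation $\de_tw_i=L_iw_i$. For $2r\le s\le3r$, the coefficients of $L_i$ are uniformly equivalent to those of the Laplacian of $\hat\omega$, by Lemma \ref{metric}. There $L_i|z|^{2p}\ge c$ and $|\de|z|^{2p}|^2\le C|z|^{2p}$. Hence, for small $c_1$ and then small $a>0$, the function
\[
\big(r_i^{2p}/u\big)^a\exp\big(-c_1|z|^{2p}/u\big),\qquad u=3r-s+r_i^{2p},
\]
is a supersolution on this time interval. It is at least $e^{-c_1}$ on $\{|z|\le r_i,\ s=3r\}$, and it tends to zero uniformly at $s=2r$.

By the maximum principle, \eqref{wi} holds on the whole slice $s=2r$ of $\cQ_{3r}$, and then on $\cQ_{2r}$. Choose $r$ with $C_0r^{\kappa_0}<r^{\kappa_1}$. Rescaling gives a contradiction.
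\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start from Proposition \ref{onescale} and iterate Lemma \ref{improve}. The $j$-th rescaling is $r^{j\kappa_1}\eps$-close. The products $A_1^{-1}\cdots A_j^{-1}$ converge at the rate $r^{j\kappa_1}$, and their limit determines the linear change of coordinates. Apply Lemma \ref{metric} to each rescaling on $\cQ_{1/2}\setminus\cQ_{r/8}$. These regions overlap, and cover a neighborhood of $E$ for $t$ near $T$. Together with the last bound in \eqref{model}, this proves (i) with $\kappa=\kappa_1/6$. The second claim of Lemma \ref{metric}, or \cite{ShW}, gives the bound on the full curvature in (ii).

It remains to bound $R$ near $E$. We use Perelman's argument for the Ricci potential, in each rescaling, on $\cQ_{1/2}\cap\{s\ge r/8\}$. There the metric is uniformly equivalent to $\hat\omega$, and $v=s\dot\phi+\phi$ is uniformly bounded. We have $\Box v=-n$ and $\Delta v=n-sR$. By \eqref{bochner} and a cutoff argument, $|\de v|\le C$ on a smaller cylinder. Moreover
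\[
\Box\big(2|\de v|^2-s\Delta v\big)\le-|\de\db v|^2\le-\tfrac1n(\Delta v)^2 .
\]
The quantity on the left is bounded near $E$ for each flow, by Section 3. A second cutoff argument gives $R\le C$ on $\cQ_{1/4}\cap\{s\ge r/8\}$. This proves (ii).

Letting $t\to T$ in (i) gives the asymptotics of $\omega_T$, and identifies its completion with $Y$. Fix $s$, and let $\mathcal B_j=\{|z|^\gamma\le2^j\sqrt s\}$. By (i), $\mathcal B_j$ has diameter at most $C2^j\sqrt s$ for both $\omega(t)$ and $\omega_T$. So an almost minimizing path for either metric has at most comparable length in $\mathcal B_j$. Integrating the curvature bound in time shows that the two metrics have ratio $1+O(4^{-j})$ on $\mathcal B_{j+1}\setminus\mathcal B_j$. Away from a fixed neighborhood of $E$ the ratio is $1+O(s)$.

Summing over $j\ge0$, the two distances differ by at most $C\sqrt s$. Conversely, $\hat\omega\ge qs\ddbar\rho$, so $E$ has diameter at least $c\sqrt s$ at time $t$. This proves (iii).
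\end{proof}

\section{Further questions}

Theorem \ref{main} treats the contracting case of \cite[Theorem 1.2]{Ed}, and makes no assertion about the two cases in which the volume tends to zero. When the fibers of a Hirzebruch surface collapse, one expects the singularity to be modelled on the product of $\CC$ with the shrinking soliton on a sphere with one cone point. Our proof does not give this, because it bounds the metric from below using holomorphic functions.

The contractions in \cite[Sections 7 and 8]{Ed} in which other components of the cone divisor meet $E$ are also not covered. Lemma \ref{key} would then apply only to vector fields tangent to all components, and these need not be numerous enough to control the metric.

\end{document}
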